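# A short proof of the stability of capillary–gravity waves carrying a point vortex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slease, Walsh and Zhong proved that small solitary capillary–gravity waves carrying a point vortex near the bed are conditionally orbitally stable. We prove this by a single Taylor expansion of an explicit conserved quantity. The proof covers every speed below the least linear phase speed and gives a linear stability estimate. A short supplement removes the a priori bound on the solution.

## 1. Known results and what is new

Solitary capillary–gravity waves with a point vortex were constructed by Shatah, Walsh and Zeng [9] in deep water and by Varholm [11] in finite depth. These waves are slow. Varholm, Wahlén and Walsh [12] proved conditional orbital stability in the deep-water case. See Du and Zou [4] for recent work in deep water.

Slease, Walsh and Zhong [10] treat waves of order-one speed in finite depth. For Froude number $F<1$ and Bond number $B>1/3$ they construct a family with the vortex near the bed (their Theorem 1.1). Their main theorem (Theorem 1.3) says that these waves are conditionally orbitally stable. We reprove both results. Their Theorem 1.2, on hollow vortices, is independent and is not treated here.

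To our knowledge, the stability proof in [10] is the only one. It applies a sharpened form of the abstract theorem of [12], which extends Grillakis–Shatah–Strauss theory [5]. It requires:

- the analysis of a state-dependent Poisson map and an affine symmetry group on three nested spaces;
- a curve of waves of fixed circulation, and convexity of the moment of instability along it;
- second-variation formulas involving the Dirichlet–Neumann operator, taken from [12];
- a spectral analysis of the Hessian.

**Our proof uses none of these.** Let $E$ be the energy, $P$ the momentum, $c$ the wave speed, $\epsilon$ the circulation and $h$ the height of the vortex. Near the wave $u_*$, the increment of $E-cP$ is approximately a positive wave energy minus $2\pi c^2(h-h_*)^2$. The increment of $P/\epsilon$ is approximately $h-h_*$. Hence
$$
\Lambda(u)=(E-cP)(u)-(E-cP)(u_*)+4\pi c^2\Big(\frac{P(u)-P(u_*)}{\epsilon}\Big)^2 \tag{1}
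$$
is a Lyapunov function. Section 4 proves this.

The same argument gives more than [10]. It allows weak surface tension, it needs only an $H^2$ bound on the surface and no bound on the potential, and its estimate is linear and uniform along the family. Section 5, which is not needed for the main theorem, removes the $H^2$ bound too.

**Credit.** Energy–momentum Lyapunov functions for solitary waves go back to Benjamin [1]; see the survey [3]. Adding the square of a constraint is a classical device, used for example in [7]. We let the potential vary over non-harmonic functions, as in Luke's variational principle [6]. Positivity of the flat quadratic form underlies Mielke's work [8]. The existence proof is a routine use of the implicit function theorem, starting from a vortex on the bed as in [2, 10]. No result of these papers is used in our proofs.

## 2. Setting and statements

Normalize gravity and depth to $1$, and let $\sigma>0$ be the surface tension. Then $F=c$ and $B=\sigma/c^2$. Write
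$$\operatorname{curl}b=(b_y,-b_x),\qquad \omega(p)=\sqrt{1+p^2}-1 .$$
The symbol $\simeq$ denotes a two-sided bound with positive constants. Unmarked integrals are over $x\in\mathbb R$.

### States

The fluid occupies $D_\eta=\{0<y<1+\eta(x)\}$, with free surface $S$ and outward normal $n$. Put $\Sigma=D_0$. A *state* is $u=(\eta,\varphi,a,h)$. Here $\eta\in H^1(\mathbb R)$ is Lipschitz, $(a,h)$ is the position of the vortex, and $\varphi$ lies in the space $X$ of functions modulo constants with finite norm
$$\|\varphi\|_X^2=\int_{\mathbb R}\frac{\tanh\xi}{\xi}\,|\widehat{\varphi'}(\xi)|^2\,d\xi .$$
This is the space $\mathbb X_2$ of [10]. All our functionals are translation invariant, so **we write all formulas after translating the state to $a=0$.**

The velocity is $v=\nabla\Phi+\epsilon\operatorname{curl}G$. The potential $\Phi$ minimizes the Dirichlet integral on $D_\eta$ subject to $\Phi|_S=\varphi$. The function
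$$G=\frac1{4\pi}\log\frac{\cosh\pi x-\cos\pi(y+h)}{\cosh\pi x-\cos\pi(y-h)}$$
is the Dirichlet Green function of $\Sigma$ with pole $(0,h)$.

The energy and momentum are
$$
\begin{aligned}
E&=\frac12\int_{D_\eta}|\nabla\Phi|^2+\epsilon\int\varphi'\,G|_S+\frac{\epsilon^2}2\int\!\!\int_1^{1+\eta}|\nabla G|^2dy\,dx+\frac{\epsilon^2}{4\pi}\log\sin\pi h+V(\eta),\\
P&=\epsilon(h-1)+\int\eta\varphi'+\epsilon\int G|_S,
\end{aligned}\tag{2}
$$
where $V(\eta)=\int\big(\tfrac12\eta^2+\sigma\omega(\eta')\big)$. We only use these formulas for small $\eta$ and $h$.

In [10, §4.2] the same functionals are written using a potential $\Theta$ with $\nabla\Theta=\operatorname{curl}G$. Along $S$ we have $\partial_n\Theta\,ds=-dG$ and $d\Theta=\partial_nG\,ds$. Integrating by parts, and applying Green's formula between $y=1$ and $S$, turns their expressions into (2).

A *motion* is a curve of states $u(t)$, $0\le t<t_0$, which is continuous in $H^2\times X\times\mathbb R^2$ and along which $E$ and $P$ are constant. Every solution in the sense of [10, §4.1] is by definition a motion.

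### Steady waves

Write $\nabla\Phi=\operatorname{curl}\chi$. A *steady wave* of speed $c$ satisfies the kinematic, Bernoulli and Helmholtz–Kirchhoff conditions:
$$\Delta\chi=0\ \text{in }D_\eta,\quad \chi|_{y=0}=0,\quad \chi|_S=c\eta-\epsilon G|_S,\quad \chi\to0\ \text{as }|x|\to\infty, \tag{3}$$
$$\tfrac12|v|^2-cv_1+\eta-\sigma\Big(\frac{\eta'}{\sqrt{1+\eta'^2}}\Big)'=0\quad\text{on }S, \tag{4}$$
$$\chi_y(0,h)+\tfrac\epsilon4\cot\pi h=c,\qquad \chi_x(0,h)=0. \tag{5}$$

The least linear phase speed is the continuous function $c_{\min}(\sigma)$ given by
$$c_{\min}^2=\inf_{\xi>0}\,(1+\sigma\xi^2)\frac{\tanh\xi}{\xi}.$$
Since $\xi\coth\xi\le1+\xi^2/3$, we have $c_{\min}^2\ge\min(1,3\sigma)$, with strict inequality if $\sigma<1/3$. So the range $c<c_{\min}$ strictly contains the range $F<1$, $B>1/3$.

Fix $(c_0,\sigma_0)$ with $0<c_0<c_{\min}(\sigma_0)$. Throughout, $(c,\sigma)$ lies in a small neighbourhood of this point. Define $T_\eta:\Sigma\to D_\eta$ by $T_\eta(x,y)=(x,(1+\eta(x))y)$.

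**Theorem 1 (existence).** *Let $k\ge2$ be an integer, and set $\epsilon=4c\tan\pi\beta$. For small $|\beta|$ there is a family*
$$(\eta_*,\ \chi_*\circ T_{\eta_*},\ h_*)\in H^k(\mathbb R)\times H^k(\Sigma)\times\mathbb R,$$
*real-analytic in $(\beta,c,\sigma)$, with*
$$\|\eta_*\|_{H^k}+\|\chi_*\circ T_{\eta_*}\|_{H^k}=O(\beta^2),\qquad h_*=\beta+O(\beta^3).$$
*For $\beta>0$ its members are steady waves, even in $x$. Every steady wave, even or not, with $\|\eta\|_{H^2}+h+|\epsilon|$ sufficiently small belongs to the family.*

As in [10], $\beta=0$ is the rest state, and changing the sign of $\beta$ only exchanges the vortex with its mirror image in the bed. Since $H^{k+2}\subset C^{k+\alpha}$ and $\epsilon/c=4\pi\beta+\frac43\pi^3\beta^3+O(\beta^5)$, Theorem 1 contains [10, Theorem 1.1]. By uniqueness, the two families consist of the same waves.

Let $u_*=(\eta_*,\varphi_*,0,h_*)$ be the state of such a wave. Dots denote differences from it: $\dot\eta=\eta-\eta_*$, and so on. After translating $u$ to $a=0$, put
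$$d(u)^2=\|\dot\eta\|_{H^1}^2+\|\dot\varphi\|_X^2+\dot h^2 .$$

**Theorem 2 (stability).** *There is $K\ge1$ such that the following holds for all sufficiently small $\beta>0$ and all $R>0$. If a motion satisfies*
$$\sup_t\|\eta(t)\|_{H^2}\le R,\qquad d(u(0))<\frac{\beta^2}{4K(R+1)},$$
*then $d(u(t))\le K\,d(u(0))$ for all $t\in[0,t_0)$.*

The function $d$ is continuous on the energy space $H^1\times X\times\mathbb R^2$ and vanishes at $u_*$. It also bounds the distance to the translates of $u_*$. Hence, for all $R,r>0$, there is $r_0>0$ such that any solution that is bounded by $R$ and starts within $r_0$ of $u_*$ stays within $r$ of those translates. This is [10, Theorem 1.3], under a weaker a priori bound.

*Remark on norms.* The displayed conclusion in [10] writes $\dot H^{1/2}\cap\mathbb X_2$ for the potential. The text following it, and its proof, show that the energy norm is meant. The $\dot H^{1/2}$ norm cannot be controlled even at $t=0$: for $g\in C_c^\infty$, the perturbations $g(x/n)$ tend to zero in $X$ but have constant $\dot H^{1/2}$ norm.

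### Three elementary facts

**(a) Flattening.** Call $q$ an *extension* of $\varphi$ if $\nabla q\in L^2(\Sigma)$ and $q(\cdot,1)=\varphi$. Taking minima over extensions,
$$\|\varphi\|_X^2=\min_q\int_\Sigma|\nabla q|^2,\qquad \int_{D_\eta}|\nabla\Phi|^2=\min_q\int_\Sigma A_\eta\nabla q\cdot\nabla q, \tag{6}$$
where
$$A_\eta=\begin{pmatrix}1+\eta&-y\eta'\\-y\eta'&\dfrac{1+y^2\eta'^2}{1+\eta}\end{pmatrix}.$$
The first minimum is attained at $\hat q=\hat\varphi\cosh(\xi y)/\cosh\xi$. The second is attained at $q=\Phi\circ T_\eta$, by a change of variables.

Pairings $\int b\varphi'$ with $b\in H^1$ are defined by Plancherel's formula. Cauchy–Schwarz gives
$$\Big|\int b\varphi'\Big|\le\frac1{c_{\min}}\Big(\int b^2+\sigma b'^2\Big)^{1/2}\|\varphi\|_X . \tag{7}$$

**(b) The vortex terms are analytic.** We have
$$G(x,1+s)=\frac1{4\pi}\log\frac{1+\cos\pi(s+h)\operatorname{sech}\pi x}{1+\cos\pi(s-h)\operatorname{sech}\pi x}.$$
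For complex $|s|,|h|\le1/4$, both cosines have nonnegative real part. So this function is holomorphic in $(s,h)$, and it and all its $x$-derivatives are $O(e^{-\pi|x|})$. It vanishes if $s=0$ or $h=0$. By Cauchy's estimates it equals $\sum_{i,j\ge1}g_{ij}(x)s^ih^j$, with $\|g_{ij}\|_{H^m\cap L^1}\le C_m4^{i+j}$.

For $m\ge1$, $H^m(\mathbb R)$ is an algebra. Therefore $(\eta,h)\mapsto G|_S$ is analytic near $0$ from $H^m\times\mathbb R$ to $H^m\cap L^1$, with norm $O(|h|\,\|\eta\|_{H^m})$. The same argument gives analyticity of the traces of all derivatives of $G$, and of $\int_1^{1+\eta}|\nabla G|^2dy$.

**(c) Moving the surface.** Let $\Omega$ be the region from one Lipschitz graph $S_0$ to another $S_1$, counted negatively where $S_1$ is lower. Stokes' formula reads
$$\int_{S_1}b\,d\Phi-\int_{S_0}b\,d\Phi=\int_\Omega\operatorname{curl}b\cdot\nabla\Phi . \tag{8}$$
It does not require $\Phi$ to be harmonic. In each use below, $\nabla\Phi\in L^2$, while $b$ and its traces lie in $H^1$, so a cutoff in $x$ justifies it.

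Now move the surface from $\eta_0$ to $\eta_1$ across a region $\Omega$ of finite area, keeping $h$ and the function $\Phi$ fixed. By (8) with $b=G$ and $b=y-1$, the expressions (2) change by
$$\delta E=\frac12\int_\Omega|v|^2+V(\eta_1)-V(\eta_0),\qquad \delta P=\int_\Omega v_1 . \tag{9}$$

## 3. Proof of Theorem 1

Let $\eta\in H^k$, $h$ and $\beta$ be small. For $\tilde\chi=\chi\circ T_\eta$, problem (3) is a Dirichlet problem for $\operatorname{div}(A_\eta\nabla\tilde\chi)=0$ on $\Sigma$.

The entries of $A_\eta-\mathrm{Id}$ are polynomials in $y$. Their coefficients lie in $H^{k-1}(\mathbb R)$, depend analytically on $\eta$, and vanish at $\eta=0$. Such functions are multipliers of $H^{k-1}(\Sigma)$, because $H^{k-1}(\mathbb R)$ multiplies $H^j(\mathbb R)$ for $0\le j\le k-1$. A Neumann series about the Dirichlet Laplacian of the strip therefore gives a solution $\tilde\chi\in H^k(\Sigma)$. It is analytic in $(\eta,h,\beta,c)$ and satisfies $\|\tilde\chi\|_{H^k}\le C\|\eta\|_{H^k}$. By the maximum principle, (3) has no other solution.

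For $h>0$, Green's formula gives $\chi(0,h)=\int_S(G\,\partial_n\chi-\chi\,\partial_nG)\,ds$. Differentiate in the position of the pole with $\chi$ fixed. Writing $G_h=\partial_hG$, we get
$$\chi_y(0,h)=U:=\int_S(G_h\,\partial_n\chi-\chi\,\partial_nG_h)\,ds . \tag{10}$$
By (b), $U$ is analytic in all variables, including at $h=0$, and $U=O(\|\eta\|_{H^k})$.

Let $\mathcal F_1$ be the left side of (4). The trace $v|_S$ lies in $H^{k-3/2}$, and a product of two such functions lies in $H^{k-2}$. (For $k=2$, use $H^{1/2}\subset L^4$.) So $\mathcal F_1$ is analytic with values in $H^{k-2}$. The first equation of (5) says that
$$\mathcal F_2:=(c-U)\tan\pi h-c\tan\pi\beta=0 .$$

The term $\epsilon G$ is $O(|\beta h|)$ near the surface. To first order, $\tilde\chi$ has Fourier transform $c\hat\eta\sinh(\xi y)/\sinh\xi$. Hence, up to terms at least quadratic in $(\eta,h,\beta)$,
$$\mathcal F_1=m(D)\eta,\qquad \mathcal F_2=\pi c(h-\beta),\qquad\text{where } m(\xi)=1+\sigma\xi^2-c^2\xi\coth\xi .$$
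Since $c<c_{\min}$, we have $m(\xi)\simeq1+\xi^2$, so $m(D):H^k\to H^{k-2}$ is invertible.

The analytic implicit function theorem gives a locally unique zero $(\eta_*,h_*)$ of $(\mathcal F_1,\mathcal F_2)$. The linearization shows that $\eta_*=O(\beta^2)$. Then $\tilde\chi$ and $U$ are $O(\beta^2)$, and $\mathcal F_2=0$ gives $h_*=\beta+O(\beta^3)$.

The reflection $x\mapsto-x$ maps zeros to zeros. By uniqueness, $\eta_*$ and $\chi_*$ are even, which gives the second equation of (5). The last assertion of the theorem is local uniqueness for $k=2$. ∎

## 4. Proof of Theorem 2

All constants in this section are independent of $\beta$. Put $q_*=\Phi_*\circ T_{\eta_*}$. Theorem 1 with $k=4$ shows that $\Phi_*$ is $C^2$ up to the boundary, with bounded first and second derivatives, and that
$$\|\eta_*\|_{H^2}+\|\nabla q_*\|_{L^2\cap L^\infty}+\|\varphi_*\|_X=O(\beta^2). \tag{11}$$

In $E-cP$, replace $\int_{D_\eta}|\nabla\Phi|^2$ by $\int_\Sigma A_\eta\nabla q\cdot\nabla q$, where $q$ is any extension of $\varphi$. Call the result $\mathcal L(\eta,q,h)$. By (6),
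$$E-cP=\min_q\mathcal L .$$
The functional $\mathcal L$ is explicit. It equals $Q+N+\epsilon I+f$, where
$$
\begin{aligned}
Q&=\frac12\int_\Sigma|\nabla q|^2+\frac12\int(\eta^2+\sigma\eta'^2)-c\int\eta\varphi',\\
N&=\frac12\int_\Sigma(A_\eta-\mathrm{Id})\nabla q\cdot\nabla q+\sigma\int\big(\omega(\eta')-\tfrac12\eta'^2\big),\\
I&=\int(\varphi'-c)\,G|_S+\frac\epsilon2\int\!\!\int_1^{1+\eta}|\nabla G|^2dy\,dx,\\
f&=\frac{\epsilon^2}{4\pi}\log\sin\pi h-c\epsilon(h-1).
\end{aligned}
$$

**Lemma 3.** *The first variation of $\mathcal L$ vanishes at $(\eta_*,q_*,h_*)$.*

*Proof.* The functional is differentiable in $(\eta,\nabla q,h)\in(H^1\cap W^{1,\infty})\times L^2\times\mathbb R$. By (11), its derivative at the wave is bounded on $H^1\times L^2\times\mathbb R$.

*Variation of $q$.* In the direction $\Psi\circ T_{\eta_*}$, formula (8) and the boundary conditions (3) give
$$\int_{D_{\eta_*}}\operatorname{curl}\chi_*\cdot\nabla\Psi+\int_S(\epsilon G-c\eta_*)\,d\Psi=\int_S(\chi_*+\epsilon G-c\eta_*)\,d\Psi=0 .$$

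*Variation of $\eta$.* By density, it suffices to take a direction $b\in C_c^\infty$. Since the $q$-derivative vanishes, we may let $q$ vary together with $\eta$. Extend $\Phi_*$ across the surface as a $C^2$ function, and take $q=\Phi_*\circ T_\eta$. By (9), the derivative is the integral of $b$ times the left side of (4). This is zero.

*Variation of $h$.* The function $\psi=\epsilon G-c(y-1)$ vanishes on $y=1$ and equals $-\chi_*$ on $S$. The function $G_h$ vanishes on $y=1$ and is harmonic near that line. Also $d\Phi_*=\partial_n\chi_*\,ds$ on $S$. Green's formula and (10) give
$$\partial_hI=\int_SG_h\,d\Phi_*+\int\!\!\int_1^{1+\eta_*}\nabla\psi\cdot\nabla G_h\,dy\,dx=U .$$
Hence $\partial_h\mathcal L=\epsilon\big(U+\frac\epsilon4\cot\pi h_*-c\big)=0$ by (5). ∎

For an extension $q$ of $\varphi$, put
$$\rho^2=\|\dot\eta\|_{H^1}^2+\|\nabla\dot q\|_{L^2(\Sigma)}^2+\dot h^2 .$$
By (6), $d(u)=\min_q\rho$.

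**Proposition 4.** *Let $\beta>0$ be small. If $d(u)\le\beta^2$ and $\|\eta'\|_\infty\le\beta$, then the functional (1) satisfies*
$$K^{-1}d(u)^2\le\Lambda(u)\le K\,d(u)^2 .$$
*Moreover, $\Lambda(u)\simeq\rho^2$ for the extension $q=\Phi\circ T_\eta$.*

*Proof.* Let $q$ be any extension. For a functional, let $\mathcal R$ denote its increment from the wave minus its first variation there. By Lemma 3, the increment of $\mathcal L$ is
$$\mathcal RQ+\mathcal RN+\epsilon\,\mathcal RI+\mathcal Rf .$$

*The term $Q$.* It is quadratic, so $\mathcal RQ=Q(\dot\eta,\dot q)$. By (6), (7) and $c<c_{\min}$,
$$Q(\dot\eta,\dot q)\simeq\|\dot\eta\|_{H^1}^2+\|\nabla\dot q\|_{L^2}^2 .$$

*The term $N$.* The remainder of its first integral is exactly
$$\frac12\int_\Sigma(A_\eta-\mathrm{Id})\nabla\dot q\cdot\nabla\dot q+\int_\Sigma(A_\eta-A_{\eta_*})\nabla q_*\cdot\nabla\dot q+\frac12\int_\Sigma(\mathcal RA)\nabla q_*\cdot\nabla q_* .$$
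Pointwise, the three matrices are $O(\beta)$, $O(|\dot\eta|+|\dot\eta'|)$ and $O(\dot\eta^2+\dot\eta'^2)$ respectively, and $|\nabla q_*|=O(\beta^2)$. For the second integral, $\omega''(p)-1=O(\beta^2)$ when $|p|\le\beta$. Thus $\mathcal RN=O(\beta\rho^2)$.

*The term $I$.* By (b) and (7), $I$ has bounded second derivatives on a fixed ball about $0$ in $H^1\times X\times\mathbb R$. Since $\epsilon=O(\beta)$, we get $\epsilon\,\mathcal RI=O(\beta\rho^2)$.

*The term $f$.* For $h=\beta+O(\beta^2)$,
$$f''(h)=-\frac{\pi\epsilon^2}{4\sin^2\pi h}=-4\pi c^2+O(\beta).$$
Thus $\mathcal Rf=-2\pi c^2\dot h^2+O(\beta\rho^2)$.

*The momentum.* Both $(\eta,\varphi)$ and $(\eta_*,\varphi_*)$ are $O(\beta^2)$ in $H^1\times X$. So the increment of $\int\eta\varphi'$ is $O(\beta^2\rho)$. By (b), the derivative of $\int G|_S$ vanishes at $(\eta,h)=0$, so its increment is $O(\beta\rho)$. Since $\epsilon\simeq\beta$,
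$$\frac{P(u)-P(u_*)}{\epsilon}=\dot h+O(\beta\rho).$$

Adding these estimates gives
$$\mathcal L(\eta,q,h)-\mathcal L(\eta_*,q_*,h_*)+4\pi c^2\Big(\frac{P(u)-P(u_*)}\epsilon\Big)^2=Q(\dot\eta,\dot q)+2\pi c^2\dot h^2+O(\beta\rho^2).$$
For small $\beta$ the right side is $\simeq\rho^2$, uniformly over all extensions $q$. Minimizing over $q$ gives $\Lambda(u)\simeq d(u)^2$. Choosing $q=\Phi\circ T_\eta$ gives the last assertion. ∎

*Proof of Theorem 2.* Put $r_1=\beta^2/(4(R+1))$. For small $\beta$ we have $\|\eta_*\|_{H^2}\le1$ and $\|\eta_*'\|_\infty\le\beta/2$. Whenever $d(u(t))\le r_1$,
$$\|\dot\eta'\|_\infty^2\le\|\dot\eta'\|_{L^2}\|\dot\eta''\|_{L^2}\le r_1(R+1)=\beta^2/4,$$
so Proposition 4 applies. Since $\Lambda$ is conserved, at such times
$$d(u(t))^2\le K\Lambda(u(t))=K\Lambda(u(0))\le K^2d(u(0))^2<r_1^2 .$$
The continuous function $d(u(t))$ therefore never reaches $r_1$, and the estimate holds for all $t$. ∎

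## 5. Supplement: no a priori bound is needed

Surface energy grows only linearly at large slopes. If we measure distance accordingly, the bound $R$ can be dropped.

Fix a wave as in Theorem 2. Constants may now depend on it. Extend $\nabla\Phi_*$ upward by
$$W(x,y)=\nabla\Phi_*\big(x,\min(y,1+\eta_*(x))\big),$$
and put
$$e(u)=\int\big(\dot\eta^2+\omega(\dot\eta')\big)+\int_{D_\eta}|\nabla\Phi-W|^2+\dot h^2 .$$

**Theorem 5.** *There are $e_0,C>0$ such that every motion with $e(u(0))<e_0$ satisfies $e(u(t))\le C\,e(u(0))$ for all $t\in[0,t_0)$.*

*Proof.* Along a motion, $A_\eta$ is continuous in $L^\infty$. So the gradient of the minimizer $\Phi\circ T_\eta$ in (6) is continuous in $L^2$, and $e(u(t))$ is continuous. As in the previous proof, it suffices to show that $\Lambda(u)\simeq e(u)$ whenever $e(u)$ is small.

Put $\mu=\|\dot\eta\|_\infty$. On each unit interval, $\sup|\dot\eta|$ is at most the integral of $|\dot\eta|+|\dot\eta'|$. Jensen's inequality then shows that $\mu\to0$ as $e(u)\to0$.

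*Step 1: small slopes.* Suppose $\|\eta'\|_\infty\le\beta$, and take $q=\Phi\circ T_\eta$. Since $W$ is bounded and Lipschitz in $y$,
$$(\nabla\Phi-W)\circ T_\eta=(DT_\eta)^{-\top}\nabla\dot q+O(|\dot\eta|+|\dot\eta'|).$$
Hence $e(u)\simeq\rho^2$, and Proposition 4 gives $\Lambda(u)\simeq e(u)$.

*Step 2: cutting off steep crests.* For general $\eta$ we use a variant of Riesz's rising sun construction. Let
$$\zeta(x)=\min_{x'}\big(\eta(x')+\beta|x-x'|\big),\qquad Z=\{\zeta<\eta\}.$$
Then $\zeta$ is the largest $\beta$-Lipschitz minorant of $\eta$. The function $\eta_*-\mu$ is one such minorant, so $0\le\eta-\zeta\le2\mu$.

A minimizing point $x'$ never lies in $Z$. So on a component $(x_1,x_2)$ of $Z$,
$$\zeta(x)=\min\big(\eta(x_1)+\beta(x-x_1),\ \eta(x_2)+\beta(x_2-x)\big).$$
No component is unbounded, since $\zeta$ is bounded. Thus $|\zeta'|=\beta$ a.e. on $Z$. On each component, $\eta$ lies above this tent and has the same end values, so the mean of $|\eta'|$ there is at least $\beta$.

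Let $\tilde u$ be the state with surface $\zeta$, potential $\Phi|_{D_\zeta}$ and the same vortex. Jensen's inequality and $|\eta_*'|\le\beta/2$ give
$$\omega(\beta/2)\,|Z|\le\min\big(e(u),e(\tilde u)\big),\qquad \ell:=\int_Z\big(\omega(\eta')-\omega(\zeta')\big)\ge0 .$$

Put $\Omega=D_\eta\setminus D_\zeta$ and $J=\int_\Omega|\nabla\Phi-W|^2$. Off $Z$ we have $\zeta'=\eta'$ a.e., and $\omega$ is $1$-Lipschitz. Therefore $e(u)=e(\tilde u)+\ell+J+O(|Z|)$. With the bound on $|Z|$, this gives
$$e(u)\simeq e(\tilde u)+\ell+J . \tag{12}$$

Finally, $|\Omega|\le2\mu|Z|=O(\mu\,e(u))$, and $v-(\nabla\Phi-W)$ is bounded on $\Omega$. By (9) and Cauchy–Schwarz,
$$E(u)-E(\tilde u)=\tfrac12J+\sigma\ell+O(\sqrt\mu\,e(u)),\qquad P(u)-P(\tilde u)=O(\sqrt\mu\,e(u)).$$
Hence
$$\Lambda(u)=\Lambda(\tilde u)+\tfrac12J+\sigma\ell+O(\sqrt\mu\,e(u)).$$
Step 1 gives $\Lambda(\tilde u)\simeq e(\tilde u)$. Since $\mu$ is small, (12) yields $\Lambda(u)\simeq e(u)$. ∎

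Theorem 5 does not assert global existence. It applies for as long as the motion exists.
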